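\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\title{The KKL inequality and Wasserstein spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove Talagrand's influence inequality, and with it the Kahn--Kalai--Linial inequality, for maps from the discrete cube into the Wasserstein space over a Hilbert space:
\[
\E\, W_2\big(f(\eps),f(\eps')\big)^2\le 4\sum_{j=1}^n\frac{\|d_jf\|_2^2}{\log\big(e\|d_jf\|_2/\|d_jf\|_1\big)},
\]
where $d_jf$ is the distance that $f$ moves when the $j$th coordinate is flipped. Up to the constant, the same holds in all orbit spaces of $2$-smooth Banach spaces, and in Wasserstein spaces over planar graphs, doubling spaces and hyperbolic groups. The reason is that all these spaces satisfy the quadruple inequality of nonpositive curvature, up to a constant, once the squared distance is replaced by an equivalent kernel. We also show that a Banach space has this four-point property exactly when it has an equivalent $2$-smooth norm.
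\end{abstract}

\section{Introduction}

Let $\eps$ be uniformly distributed on $\{-1,1\}^n$, and let $\eps^{\oplus j}$ be $\eps$ with its $j$th sign reversed. Kahn, Kalai and Linial \cite{KKL} proved that a balanced function $f:\{-1,1\}^n\to\{-1,1\}$ has a coordinate whose influence $\mathbb{P}(f(\eps)\ne f(\eps^{\oplus j}))$ is at least $c\log(n)/n$. The Poincar\'e inequality gives only $c/n$.

Talagrand \cite{Tal} found a functional inequality that accounts for the logarithm. It involves only distances between values of $f$, so we state it for maps into a metric space $(M,d)$. Put
\[
d_jf(\eps)=d\big(f(\eps),f(\eps^{\oplus j})\big),
\]
and let $\eps'$ be an independent copy of $\eps$. Talagrand's theorem says that for $M=\R$ there is a constant $T$ such that
\begin{equation}\label{tal}
\E\, d\big(f(\eps),f(\eps')\big)^2\le T^2\sum_{j=1}^n\frac{\|d_jf\|_2^2}{\log\big(e\|d_jf\|_2/\|d_jf\|_1\big)}
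\end{equation}
for all $n$ and all $f:\{-1,1\}^n\to M$. Terms with $d_jf\equiv0$ are omitted. Without the logarithms, \eqref{tal} is equivalent to Enflo type $2$. With every logarithm replaced by the smallest one, it is the KKL inequality. Following Ivanisvili and Stone \cite{IS}, we say that $M$ has \emph{KKL type} if this last inequality holds, and write $T_{\mathrm{KKL}}(M)$ for its best constant.

Much is known when $M$ is a Banach space. Ivanisvili, van Handel and Volberg \cite{IVV} showed that Enflo type and Rademacher type coincide. Cordero-Erausquin and Eskenazis \cite{CE} proved \eqref{tal} under martingale type $2$, and with the logarithm raised to any power less than $1$ under Rademacher type $2$. Ivanisvili and Stone \cite{IS} showed that KKL type is the same as Rademacher type $2$. Other exponents are treated in \cite{Are,LWZ}.

Far less is known for nonlinear targets. In \cite{CE}, inequality \eqref{tal} is obtained with a loss in the power of the logarithm for hyperbolic groups and for simply connected manifolds of pinched negative curvature. The authors ask what happens in Alexandrov spaces and in transportation cost spaces.

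For a complete separable metric space $M$ and $p\ge1$, let $\PP_p(M)$ be the set of Borel probability measures on $M$ with finite $p$th moment. It carries the Wasserstein distance
\[
W_p(\mu,\nu)=\inf\big\{(\E\, d(A,B)^p)^{1/p}: A\sim\mu,\ B\sim\nu\big\}.
\]
The space $\PP_2(\R^3)$ is nonnegatively curved, so it has Enflo type $2$ \cite{Ohta,NS}. But it cannot be reached from the linear theory. Andoni, Naor and Neiman \cite{ANN} showed that it contains the square root of every finite metric almost isometrically, and that it does not embed even coarsely into a Banach space of nontrivial type. Our first result is that it nevertheless satisfies \eqref{tal}.

\begin{theorem}\label{th1}
For every separable Hilbert space $H$, inequality \eqref{tal} holds in $\PP_2(H)$ with $T=2$. In particular, $T_{\mathrm{KKL}}(\PP_2(H))\le2$.
\end{theorem}

The proof rests on a four-point property. For a function $K$ of two variables, write
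\[
\square K(a,a';b,b')=K(a,b)-K(a',b)-K(a,b')+K(a',b').
\]
In a Hadamard space, $K=d^2$ satisfies Reshetnyak's quadruple inequality $|\square K|\le2d(a,a')d(b,b')$; see \cite[Proposition 2.4]{Sturm}. Among geodesic spaces this inequality characterizes nonpositive curvature \cite{BN}. Versions for other cost functions appear in work of Sch\"otz \cite{Sch} on Fr\'echet means.

In $\PP_2(\R^2)$ the quadruple inequality fails with every constant. The measures $\mu_t=\frac12(\delta_{e^{it}}+\delta_{-e^{it}})$ satisfy $W_2(\mu_s,\mu_t)^2=2-2|\cos(s-t)|$. For the points $(\mu_0,\mu_t;\mu_{\pi/2},\mu_{\pi/2+t})$ and small $t>0$, the left side is $4\sin t$ and the right side is of order $t^2$. We show that the failure disappears when $d^2$ is replaced by an equivalent kernel.

\begin{defn}\label{def}
Let $1\le p\le2$. A metric space $(M,d)$ has \emph{quadruple type $p$} if there are a constant $Q$ and a symmetric function $K:M\times M\to\R$ such that
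\[
K(a,a)=0,\qquad K(a,b)\ge d(a,b)^p,\qquad |\square K(a,a';b,b')|\le2Q^p\big(d(a,a')\,d(b,b')\big)^{p/2}
\]
for all $a,a',b,b'\in M$. The infimum of such $Q$ is denoted by $Q_p(M)$.
\end{defn}

Since $\square K(a,b;a,b)=-2K(a,b)$, such a kernel satisfies $d^p\le K\le Q^pd^p$. Quadruple type passes to subsets and is invariant under bi-Lipschitz maps. Proposition~\ref{dual} restates it as a family of inequalities between distances, with no reference to a kernel.

Let $\psi_p(t)=t^p/\log(e+t)$ and $\|u\|_{\psi_p}=\inf\{\lambda>0:\E\,\psi_p(|u|/\lambda)\le1\}$.

\begin{theorem}\label{th2}
Let $M$ have quadruple type $p$. For every $n$ and every $f:\{-1,1\}^n\to M$,
\begin{equation}\label{talp}
\E\, d\big(f(\eps),f(\eps')\big)^p\le Q_p(M)^p\sum_{j=1}^n\frac{\|d_jf\|_p^p}{1+\frac p2\log\big(\|d_jf\|_p/\|d_jf\|_{p/2}\big)}
\end{equation}
and
\begin{equation}\label{orl}
\E\, d\big(f(\eps),f(\eps')\big)^p\le32\,Q_p(M)^p\sum_{j=1}^n\|d_jf\|_{\psi_p}^p.
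\end{equation}
\end{theorem}

For $p=2$, inequality \eqref{talp} is \eqref{tal}. Inequality \eqref{orl} is Talagrand type $(p,\psi_{p,1})$ in the terminology of \cite{CE}. Theorem~\ref{th2} applies with $K=d^2$ to Hadamard spaces, and with $K=d$ and $p=1$ to all metric spaces. The main work of this paper concerns spaces where $K=d^p$ is not admissible and a kernel has to be built.

All vector spaces below are real and nonzero. A Banach space $X$ is \emph{$p$-smooth} if
\begin{equation}\label{smooth}
\frac{\|x+h\|^p+\|x-h\|^p}{2}\le\|x\|^p+S^p\|h\|^p\qquad(x,h\in X)
\end{equation}
for some $S$. The least such $S$ is denoted by $S_p(X)$, and $S_p(X)\ge1$. A Hilbert space has $S_p=1$ for all $p\in[1,2]$, and $S_2(L_q)\le\sqrt{q-1}$ for $q\ge2$ \cite{BCL}.

If $G$ is a group of affine isometries of $X$, the \emph{orbit space} $X/G$ is the metric space associated with the pseudometric $\inf_{g\in G}\|x-gy\|$. A surjection $\pi:X\to M$ is a \emph{submetry} if $d(\pi x,b)=\inf\{\|x-y\|:\pi y=b\}$ for all $x\in X$ and $b\in M$. The projection onto an orbit space is an example.

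\begin{theorem}\label{th3}
\emph{(i)} If $M$ is the image of a Hilbert space under a submetry, then $Q_2(M)\le2$. An admissible kernel is
\begin{equation}\label{kernel}
K(a,b)=\sup_{a',b'\in M}\big\{d(a',b')^2-4d(a,a')^2-4d(b,b')^2\big\}.
\end{equation}
\emph{(ii)} If $X$ is $p$-smooth and $G$ is any group of affine isometries of $X$, then $Q_p(X/G)\le26\,S_p(X)$.
\end{theorem}

Part (i) covers all flat tori, with a constant independent of the dimension and of the lattice. It also covers the class of nonnegatively curved spaces that Lebedeva, Petrunin and Zolotov \cite{LPZ} describe by tree comparisons. Part (ii) gives $Q_2(\PP_q(H))\le26\sqrt{q-1}$ for $q\ge2$. With $G$ trivial it gives \eqref{orl} in every $p$-smooth space. For $p<2$, the power of the logarithm obtained there was $p/2$ in \cite{CE}, and any number less than $1$ in \cite{Are}.

The base of the Wasserstein space need not be linear. Following Ding, Lee and Peres \cite{DLP}, we say that $M$ \emph{$D$-threshold embeds} into $X$ if for each $\tau>0$ there is a $1$-Lipschitz map $\varphi_\tau:M\to X$ with $\|\varphi_\tau(a)-\varphi_\tau(b)\|\ge\tau/D$ whenever $d(a,b)\ge\tau$.

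\begin{theorem}\label{th4}
If a complete separable metric space $M$ $D$-threshold embeds into a $p$-smooth Banach space $X$, then
\[
Q_p(M)\le Q_p\big(\PP_p(M)\big)\le10^4\,D\,S_p(X).
\]
\end{theorem}

Threshold embeddings into Hilbert space exist for weighted planar graphs, with $D$ universal. They also exist for graphs excluding a fixed minor, for doubling spaces, and for spaces of finite Assouad--Nagata dimension; see \cite{DLP}. So \eqref{tal} holds in all these spaces and in the spaces $\PP_2$ over them. The last class contains the hyperbolic groups and the pinched manifolds considered in \cite{CE}, and the loss in the logarithm is thereby removed.

Our last theorem identifies quadruple type in the linear category.

\begin{theorem}\label{th5}
Let $1<p\le2$. A Banach space has quadruple type $p$ if and only if it has an equivalent $p$-smooth norm.
\end{theorem}

This is a metric characterization in the sense of the Ribe program. For comparison, Markov convexity characterizes uniform convexity of a given power type \cite{MN}, and nontrivial Markov type characterizes superreflexivity \cite{OAI}.

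Several tools are borrowed. Formula \eqref{kernel} is a Lasry--Lions regularization \cite{LL}, which Bertucci and Lions \cite{BL} applied to $W_2^2$ in one variable for the study of Hamilton--Jacobi equations. Lemma~\ref{insert} is a midpoint form of Ilmanen's insertion lemma \cite{Ilm,Kry}, proved by the iteration behind Pisier's renorming theorem \cite{Pis}. Lemma~\ref{psi} is a Bellman function counterpart of a martingale estimate in \cite{DLP}.

Theorem~\ref{th2} is proved in Section~\ref{s2}, and Theorems~\ref{th1} and~\ref{th3} in Section~\ref{s3}. Theorems~\ref{th4} and~\ref{th5} are proved in Sections~\ref{s4} and~\ref{s5}. Section~\ref{s6} shows that \eqref{talp} is sharp and describes what we leave open, namely the case of a general Alexandrov space of nonnegative curvature.

\section{Background}

For $0\le\rho\le1$ and $g:\{-1,1\}^n\to\R$, the noise operator is
\[
T_\rho g(\eps)=\E_{\eps'}\Big[g(\eps')\prod_{k=1}^n(1+\rho\eps_k\eps_k')\Big].
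\]
Bonami's hypercontractive inequality \cite{Bon} gives
\begin{equation}\label{hyp}
\E[g\,T_\rho g]=\|T_{\sqrt\rho}\,g\|_2^2\le\|g\|_{1+\rho}^2.
\end{equation}

For a real function $u$ on a vector space, we write
\[
\Delta_hu(z)=u(z+h)+u(z-h)-2u(z).
\]
A mixed difference is a difference of two such second differences. If $V$ is defined on $E\times E$ and $c=(x+v/2,\,y+w/2)$, then
\begin{equation}\label{polar}
\square V(x,x+v;y,y+w)=\Delta_{(v/2,\,w/2)}V(c)-\Delta_{(v/2,\,-w/2)}V(c).
\end{equation}

Quadruple type depends only on finite subsets, in the following sense.

\begin{lem}\label{local}
Suppose that for every finite $F\subset M$ and every $\eta\in(0,1)$ there are a metric space $M'$ with $Q_p(M')\le Q$ and a map $\theta:F\to M'$ that changes distances by at most $\eta$. Then $M$ has a kernel as in Definition~\ref{def} with constant $Q$.
\end{lem}

\begin{proof}
Order the pairs $(F,\eta)$ by increasing $F$ and decreasing $\eta$. For each pair, take a kernel $K'$ on $M'$ with constant $Q+\eta$, and put $K_{F,\eta}(a,b)=K'(\theta a,\theta b)$ for $a,b\in F$. These numbers lie between $0$ and $(Q+1)^p(d(a,b)+1)^p$. Their limit along an ultrafilter containing all tails of the order is the required kernel.
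\end{proof}

Taking $M'=M$ shows that the infimum defining $Q_p(M)$ is attained.

Let $\PP_q^N(M)\subset\PP_q(M)$ consist of the measures $\frac1N\sum_{i=1}^N\delta_{a_i}$, with repetitions allowed. By Birkhoff's theorem on doubly stochastic matrices,
\begin{equation}\label{birk}
W_q\Big(\frac1N\sum_i\delta_{a_i},\frac1N\sum_i\delta_{b_i}\Big)^q=\min_{\sigma\in\mathfrak S_N}\frac1N\sum_id(a_i,b_{\sigma(i)})^q.
\end{equation}
Finitely supported measures with rational weights are dense in $\PP_q(M)$ \cite[Theorem 6.18]{Vil}. Any finite number of them lie in a common $\PP_q^N(M)$. Hence Lemma~\ref{local} gives
\begin{equation}\label{emp}
Q_p\big(\PP_q(M)\big)\le\sup_NQ_p\big(\PP_q^N(M)\big).
\end{equation}

\section{Proof of Theorem~\ref{th2}}\label{s2}

Let $K$ be a kernel with constant $Q=Q_p(M)$. Put $g_j=(d_jf)^{p/2}$, a function that does not depend on the $j$th coordinate, and let
\[
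\Phi(\rho)=\E\Big[K\big(f(\eps),f(\eps')\big)\prod_{k=1}^n(1+\rho\eps_k\eps'_k)\Big],\qquad0\le\rho\le1.
\]
Then $\Phi(0)\ge\E\,d(f(\eps),f(\eps'))^p$. Also $\Phi(1)=0$, because $K$ vanishes on the diagonal. The derivative is
\[
\Phi'(\rho)=\sum_{j=1}^n\E\Big[K\big(f(\eps),f(\eps')\big)\,\eps_j\eps_j'\prod_{k\ne j}(1+\rho\eps_k\eps'_k)\Big].
\]
In the $j$th term, first average $K(f(\eps),f(\eps'))\eps_j\eps_j'$ over the four values of $(\eps_j,\eps'_j)$. Up to sign, the result is
\[
\tfrac14\,\square K\big(f(\eps),f(\eps^{\oplus j});f(\eps'),f(\eps'^{\,\oplus j})\big),
\]
which is at most $\frac12Q^pg_j(\eps)g_j(\eps')$ in absolute value. The remaining product is nonnegative. Since $g_j$ does not depend on the $j$th coordinate, we may restore the missing factor $1+\rho\eps_j\eps_j'$ without changing the expectation. Thus $|\Phi'(\rho)|\le\frac12Q^p\sum_j\E[g_jT_\rho g_j]$. Integrating and using \eqref{hyp}, we get
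\begin{equation}\label{key}
\E\,d\big(f(\eps),f(\eps')\big)^p\le\frac{Q^p}2\sum_{j=1}^n\int_0^1\|g_j\|_{1+\rho}^2\,d\rho.
\end{equation}

Let $g\ge0$ be nonzero, and put $\alpha=\|g\|_1/\|g\|_2\le1$. H\"older's inequality gives $\|g\|_{1+\rho}\le\alpha^{(1-\rho)/(1+\rho)}\|g\|_2$, so $\|g\|_{1+\rho}^2\le\alpha^{1-\rho}\|g\|_2^2$. Moreover,
\begin{equation}\label{elem}
\int_0^1\alpha^s\,ds\le\min\Big\{1,\frac1{\log(1/\alpha)}\Big\}\le\frac2{1+\log(1/\alpha)}.
\end{equation}
For $g=g_j$ we have $\|g\|_2^2=\|d_jf\|_p^p$ and $1/\alpha=(\|d_jf\|_p/\|d_jf\|_{p/2})^{p/2}$. So \eqref{key} implies \eqref{talp}. Inequality \eqref{orl} follows from \eqref{key} and a scalar estimate proved in the Appendix. \hfill$\square$

\section{Proofs of Theorems~\ref{th1} and~\ref{th3}}\label{s3}

We start with part (i) of Theorem~\ref{th3}. Let $\pi:H\to M$ be a submetry, and define $K$ by \eqref{kernel}. Clearly $K$ is symmetric and $K\ge d^2$. The triangle and Cauchy--Schwarz inequalities give
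\[
d(a',b')^2\le2d(a,b)^2+4d(a,a')^2+4d(b,b')^2.
\]
So $K\le2d^2$, and in particular $K$ vanishes on the diagonal.

For $z=(x,y)$ in the Hilbert space $H\oplus H$, put $F(z)=d(\pi x,\pi y)^2$ and $V(z)=K(\pi x,\pi y)$. Since $\pi$ is a submetry,
\[
V(z)=\sup_{z'\in H\oplus H}\big\{F(z')-4\|z-z'\|^2\big\}.
\]
Projecting midpoints of segments shows that any two points of $M$ have approximate midpoints. So, with $Z=\{(u,v):\pi u=\pi v\}$,
\[
F(z)=2\inf_{c\in M}\big\{d(\pi x,c)^2+d(\pi y,c)^2\big\}=2\inf_{\zeta\in Z}\|z-\zeta\|^2.
\]
It follows that $F(z)-2\|z\|^2$ is an infimum of affine functions, hence concave.

The function $V(z)+4\|z\|^2$ is a supremum of affine functions, hence convex. On the other hand,
\[
V(z)-4\|z\|^2=\sup_{z'}\big\{F(z')-2\|z'\|^2-2\|z'-2z\|^2\big\}.
\]
The expression in braces is jointly concave in $(z,z')$, so the left side is concave. Together these facts give $|\Delta_hV|\le8\|h\|^2$. By \eqref{polar},
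\[
|\square V(x,x+v;y,y+w)|\le4\big(\|v\|^2+\|w\|^2\big).
\]
Let $v,w\ne0$, and cut $v$ into $k$ equal steps and $w$ into $l$ equal steps. The mixed difference is the sum of $kl$ smaller ones, so it is at most $4(\frac lk\|v\|^2+\frac kl\|w\|^2)$ in absolute value. Letting $k/l\to\|v\|/\|w\|$ gives the bound $8\|v\|\|w\|$, which is trivially true also when $v=0$ or $w=0$.

Given $a,a',b,b'\in M$, choose $x$ and $y$ above $a$ and $b$. Then choose $x+v$ and $y+w$ above $a'$ and $b'$, with $\|v\|$ and $\|w\|$ arbitrarily close to $d(a,a')$ and $d(b,b')$. We obtain $|\square K|\le8d(a,a')d(b,b')$, which proves (i).

By \eqref{birk}, $\PP_2^N(H)$ is, up to scaling, the orbit space of the Hilbert space $H^N$ under permutations of the factors. So (i) and \eqref{emp} give $Q_2(\PP_2(H))\le2$, and Theorem~\ref{th1} follows from Theorem~\ref{th2}.

\medskip

The concavity of $V(z)-4\|z\|^2$ came from a Hilbert space identity. For part (ii) we replace that step with the following lemma.

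\begin{lem}\label{insert}
Let $E$ be a vector space, and let $\omega:E\to[0,\infty)$ satisfy $\omega(0)=0$. Let $U:E\to\R$ satisfy $\Delta_hU\ge-2\omega(h)$ for all $h$. Call $W:E\to\R$ a \emph{majorant} if $W\ge U$ and $\Delta_hW\le2\omega(h)$ for all $h$, and assume that a majorant exists. Then the functions
\begin{equation}\label{iter}
V_0=U,\qquad V_{k+1}(z)=\sup_{h\in E}\Big\{\frac{V_k(z+h)+V_k(z-h)}2-\omega(h)\Big\}
\end{equation}
increase to a function $V$ with the following properties.
\begin{itemize}
\item[\emph{(a)}] $U\le V\le W$ for every majorant $W$.
\item[\emph{(b)}] $|\Delta_hV|\le2\omega(h)$ for all $h$.
\item[\emph{(c)}] $V$ is invariant under each affine bijection that preserves $U$ and whose linear part preserves $\omega$.
\end{itemize}
\end{lem}

\begin{proof}
Taking $h=0$ gives $V_{k+1}\ge V_k$. If $V_k\le W$, then $V_{k+1}\le W$, because $\Delta_hW\le2\omega(h)$. This proves (a).

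The condition that $\Delta_hu\ge-2\omega(h)$ for all $h$ is preserved by translations, averages, addition of constants, and suprema that are finite at each point. So it holds for every $V_k$ and for $V$. Letting $k\to\infty$ in
\[
V_k(z+h)+V_k(z-h)-2V_{k+1}(z)\le2\omega(h)
\]
gives the other half of (b). Property (c) holds for each $V_k$ by induction.
\end{proof}

Next we pass from second differences to mixed differences, by a doubling argument of Marchaud type.

\begin{lem}\label{mixed}
Let $E$ be a normed space and $1\le p\le2$. Suppose that $V:E\times E\to\R$ satisfies $|\Delta_{(v,w)}V|\le2A(\|v\|^p+\|w\|^p)$ for all $v,w$. Then
\[
|\square V(x,x+v;y,y+w)|\le13A\big(\|v\|\|w\|\big)^{p/2}.
\]
\end{lem}

\begin{proof}
By symmetry we may assume $0<\|w\|\le\|v\|$. Fix $x,y,v$, and write $B(u)=\square V(x,x+v;y,y+u)$. By \eqref{polar}, $|B(u)|\le2A(\|v\|^p+\|u\|^p)$. We also have
\[
B(2u)-2B(u)=\Delta_{(0,u)}V(x+v,y+u)-\Delta_{(0,u)}V(x,y+u),
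\]
so $|B(2u)-2B(u)|\le4A\|u\|^p$. Choose an integer $m\ge0$ with $2^m\le\|v\|/\|w\|<2^{m+1}$. Telescoping gives
\begin{align*}
|B(w)|&\le2^{-m}|B(2^mw)|+\sum_{i=0}^{m-1}2^{-i-1}\big|B(2^{i+1}w)-2B(2^iw)\big|\\
&\le4A\,2^{-m}\|v\|^p+2A\|w\|^p\sum_{i=0}^{m-1}2^{i(p-1)}.
\end{align*}
Here $2^{-m}\le2\|w\|/\|v\|\le2(\|w\|/\|v\|)^{p/2}$. Since $p-1\le p/2$, the last sum is at most
\[
\frac{2^{mp/2}}{2^{p/2}-1}\le\frac52\Big(\frac{\|v\|}{\|w\|}\Big)^{p/2}.
\]
The total is at most $(8+5)A(\|v\|\|w\|)^{p/2}$.
\end{proof}

The following criterion will give both part (ii) and Theorem~\ref{th4}.

\begin{prop}\label{crit}
Let $1\le p\le2$. Let $G$ be a group of affine isometries of a normed space $E$, and let $Y\subset E$ be nonempty and $G$-invariant. Let $d$ be a pseudometric on $Y$ such that
\[
d(ga,b)=d(a,b)\quad\text{for all }g\in G,\qquad\inf_{g\in G}\|a-gb\|\le L\,d(a,b).
\]
Suppose that $\Psi:E\to[0,\infty)$ is invariant under the linear parts of the elements of $G$, and that
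\[
\Psi(0)=0,\qquad\Delta_h\Psi\le2A\|h\|^p,\qquad d(a,b)^p\le\Psi(x-a)+\Psi(x-b)
\]
for all $x,h\in E$ and $a,b\in Y$. Then the metric space $M$ associated with $(Y,d)$ satisfies $Q_p(M)^p\le13AL^p$.
\end{prop}

\begin{proof}
On $E\times E$ define $\omega(v,w)=2A(\|v\|^p+\|w\|^p)$ and
\[
U(x,y)=\sup_{a,b\in Y}\big\{d(a,b)^p-2\Psi(x-a)-2\Psi(y-b)\big\}.
\]
For any $c\in Y$,
\[
d(a,b)^p\le2d(a,c)^p+2d(b,c)^p\le2\Psi(x-a)+2\Psi(x-c)+2\Psi(y-b)+2\Psi(y-c).
\]
Hence $U(x,y)\le W_c(x,y):=2\Psi(x-c)+2\Psi(y-c)$, and in particular $U$ is finite. Each function in the supremum satisfies $\Delta_h\ge-2\omega(h)$, so $U$ does too. Each $W_c$ is a majorant in the sense of Lemma~\ref{insert}.

Let $V$ be the function given by that lemma. For $a,b,c\in Y$ we have
\[
V(a,b)\ge U(a,b)\ge d(a,b)^p,\qquad0\le V(c,c)\le W_c(c,c)=0.
\]
The function $U$ is symmetric, and it is invariant under $G$ acting on either variable alone. By (c), the same is true of $V$. By (b), Lemma~\ref{mixed} applies with $2A$ in place of $A$. So for all $a,a',b,b'\in Y$ and $g,g'\in G$,
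\[
|\square V(a,a';b,b')|=|\square V(a,ga';b,g'b')|\le26A\big(\|a-ga'\|\,\|b-g'b'\|\big)^{p/2}.
\]
Taking the infimum over $g$ and $g'$ bounds the left side by $26AL^p(d(a,a')d(b,b'))^{p/2}$. The restriction of $V$ to a set of representatives of the points of $M$ is the required kernel.
\end{proof}

To prove (ii), take $Y=E=X$, $d(a,b)=\inf_g\|a-gb\|$ and $\Psi=2\|\cdot\|^p$. The hypotheses hold with $L=1$ and $A=2S_p(X)^p$. Hence $Q_p(X/G)^p\le26\,S_p(X)^p$. \hfill$\square$

\medskip

For $q\ge2$, the space $\ell_q^N(H)$ is isometric to a subspace of $L_q$, so $S_2(\ell_q^N(H))\le\sqrt{q-1}$. Part (ii), \eqref{birk} and \eqref{emp} now give the bound on $Q_2(\PP_q(H))$ stated in the introduction.

\section{Proof of Theorem~\ref{th4}}\label{s4}

Write $S=S_p(X)$. A threshold embedding gives one map for each dyadic scale, and together these map $M$ into $\ell_\infty(\Z;X)$. That space is not smooth. However, we only need a function on it that detects when the $k$th coordinate reaches size $2^k$.

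\begin{lem}\label{psi}
There is a function $\Psi:\ell_\infty(\Z;X)\to[0,\infty)$ such that $\Psi(0)=0$,
\[
\Delta_h\Psi\le180\,S^p\|h\|_\infty^p\quad\text{for all }h,
\]
and $\Psi(z)\ge2^{kp}$ whenever $\|z_k\|\ge2^k$.
\end{lem}

\begin{proof}
We first show that for $x,h\in X$,
\begin{equation}\label{2p}
\frac{\|x+h\|^{2p}+\|x-h\|^{2p}}2-\|x\|^{2p}\le10\,S^p\big(\|x\|^p\|h\|^p+\|h\|^{2p}\big).
\end{equation}
With $\alpha=\|x\|^p$ and $\alpha_\pm=\|x\pm h\|^p$, the left side equals
\[
2\alpha\Big(\frac{\alpha_++\alpha_-}2-\alpha\Big)+\frac{(\alpha_+-\alpha)^2+(\alpha_--\alpha)^2}2.
\]
By \eqref{smooth}, the first term is at most $2S^p\|x\|^p\|h\|^p$. For the second, the mean value theorem and $p\le2$ give
\[
(\alpha_\pm-\alpha)^2\le4(\|x\|+\|h\|)^{2p-2}\|h\|^2\le4(\|x\|+\|h\|)^p\|h\|^p\le8\big(\|x\|^p\|h\|^p+\|h\|^{2p}\big).
\]
Since $S\ge1$, this proves \eqref{2p}.

For $z\in\ell_\infty(\Z;X)$ and $m\in\Z$, define
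\[
R_m(z)=\sum_{k\ge m}2^{-(m+k)p/2}\|z_k\|^{2p},\qquad\Psi(z)=\inf_{m\in\Z}\big\{2^{mp}+R_m(z)\big\}.
\]
The weights in $R_m$ add up to at most $4\cdot2^{-mp}$, and $R_{m+1}\le2^{-p/2}R_m$. Clearly $\Psi(0)=0$. Suppose that $\|z_k\|\ge2^k$. If $m>k$, then $2^{mp}\ge2^{kp}$, and if $m\le k$, then $R_m(z)\ge2^{kp}$. So $\Psi(z)\ge2^{kp}$.

If $z\ne0$, then $2^{mp}+R_m(z)\to\infty$ as $m\to\pm\infty$, so the infimum is attained at some $m$. Comparing this $m$ with $m+1$ gives
\begin{equation}\label{opt}
R_m(z)\le\frac{2^p-1}{1-2^{-p/2}}\,2^{mp}\le6\cdot2^{mp}.
\end{equation}
Now let $h\ne0$, put $t=\|h\|_\infty$, and choose $l\in\Z$ with $2^{l-1}<t\le2^l$.

Suppose first that $z\ne0$ and $m\ge l$. We use the same $m$ to bound $\Psi(z\pm h)$. By \eqref{2p}, the Cauchy--Schwarz inequality and \eqref{opt},
\[
\tfrac12\Delta_h\Psi(z)\le\tfrac12\Delta_hR_m(z)\le10\,S^p\Big(t^p\sqrt{4\cdot2^{-mp}R_m(z)}+4\cdot2^{-mp}t^{2p}\Big)\le90\,S^pt^p.
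\]

In the remaining cases, $z=0$ or $m<l$. Then $R_l(z)\le6t^p$, by \eqref{opt} and the monotonicity of $R_m$ in $m$. Since $\|z_k\pm h_k\|^{2p}\le8(\|z_k\|^{2p}+t^{2p})$, we get
\[
\Psi(z\pm h)\le2^{lp}+8R_l(z)+32\cdot2^{-lp}t^{2p}\le84\,t^p.
\]
As $\Psi(z)\ge0$, this gives $\frac12\Delta_h\Psi(z)\le84\,t^p$.
\end{proof}

Fix $o\in M$, and define a $2D$-Lipschitz map $\iota:M\to\ell_\infty(\Z;X)$ by
\[
\iota(a)_k=2D\big(\varphi_{2^k}(a)-\varphi_{2^k}(o)\big).
\]
If $2^k\le d(a,b)<2^{k+1}$, then $\|\iota(a)_k-\iota(b)_k\|\ge2^{k+1}$. In particular $\iota$ is injective. Moreover, for any $z$, one of $z-\iota(a)$ and $z-\iota(b)$ has $k$th coordinate of norm at least $2^k$. Lemma~\ref{psi} therefore gives
\begin{equation}\label{sep}
d(a,b)^p\le4\Psi\big(z-\iota(a)\big)+4\Psi\big(z-\iota(b)\big)\qquad\text{for all }z\in\ell_\infty(\Z;X).
\end{equation}

Fix $N$. Let $E=\ell_\infty(\Z;X)^N$, with $\|x\|^p=\frac1N\sum_i\|x^{(i)}\|_\infty^p$, and let $G=\mathfrak S_N$ permute the factors. On $Y=\iota(M)^N$, take the pseudometric given by the $W_p$ distance between the corresponding measures in $\PP_p^N(M)$. Put
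\[
\Psi_N(x)=\frac4N\sum_{i=1}^N\Psi(x^{(i)}).
\]
By \eqref{birk}, \eqref{sep} and Lemma~\ref{psi}, the hypotheses of Proposition~\ref{crit} hold for $\Psi_N$, with $L=2D$ and $A=360\,S^p$. Thus
\[
Q_p\big(\PP_p^N(M)\big)^p\le4680\,(2DS)^p.
\]
The theorem follows from \eqref{emp}, since $M$ embeds isometrically in $\PP_p(M)$. \hfill$\square$

\section{Proof of Theorem~\ref{th5}}\label{s5}

If $X$ has an equivalent $p$-smooth norm, apply Theorem~\ref{th3}(ii) to that norm with $G$ trivial, and use bi-Lipschitz invariance.

Conversely, let $K$ be a kernel on $X$ with constant $Q$. The additive group of $X$ is abelian, so there is a translation invariant mean $\mathsf m$ on the bounded real functions on $X$. Since $0\le K(a,a+z)\le Q^p\|z\|^p$, we may define
\[
W(z)=\mathsf m_a\big[K(a,a+z)\big],
\]
and then $\|z\|^p\le W(z)\le Q^p\|z\|^p$. By invariance of the mean,
\[
\Delta_hW(z)=-\mathsf m_a\big[\square K(a,a+h;a+z,a+z+h)\big]\le2Q^p\|h\|^p.
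\]

Apply Lemma~\ref{insert} with $U=\|\cdot\|^p$, with $\omega=Q^p\|\cdot\|^p$, and with the majorant $W$. The iteration \eqref{iter} preserves convexity and the identity $V_k(tz)=|t|^pV_k(z)$ for $t\in\R$. So the limit $V$ has both properties, and $|z|=V(z)^{1/p}$ is the gauge of the symmetric convex set $\{V\le1\}$. By (a), it is a norm with $\|z\|\le|z|\le Q\|z\|$. By (b),
\[
\frac{|z+h|^p+|z-h|^p}2\le|z|^p+Q^p\|h\|^p\le|z|^p+Q^p|h|^p.
\]
Thus $|\cdot|$ is $p$-smooth with constant at most $Q$. \hfill$\square$

\section{Concluding remarks}\label{s6}

The proof of Theorem~\ref{th2} is one instance of a transference principle. Quadruple type says that every identity of a certain kind on the real line yields an inequality in $M$.

\begin{prop}\label{dual}
A metric space satisfies $Q_p(M)\le Q$ if and only if the following holds. Suppose that finitely many numbers $\alpha_i\ge0$, $\beta_k\in\R$ and points $a_i,a_i',b_k,b_k',c_k,c_k'$ of $M$ satisfy
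\[
\sum_i\alpha_i\big(u(a_i)-u(a_i')\big)^2=\sum_k\beta_k\big(u(b_k)-u(b_k')\big)\big(u(c_k)-u(c_k')\big)\qquad\text{for all }u:M\to\R.
\]
Then
\[
\sum_i\alpha_i\,d(a_i,a_i')^p\le Q^p\sum_k|\beta_k|\big(d(b_k,b_k')\,d(c_k,c_k')\big)^{p/2}.
\]
\end{prop}

\begin{proof}
Write $\ell_{ab}(u)=u(a)-u(b)$. Given a kernel $K$, the rule $\Lambda(u(a)u(b))=-\frac12K(a,b)$ defines a linear functional on the quadratic forms in finitely many of the variables $u(a)$. It satisfies
\[
\Lambda(\ell_{aa'}^2)=K(a,a'),\qquad\Lambda(\ell_{bb'}\ell_{cc'})=-\tfrac12\square K(b,b';c,c').
\]
Applying $\Lambda$ to the identity gives the inequality.

Conversely, for $q$ in the span of the products $\ell_{bb'}\ell_{cc'}$, let $P(q)$ be the infimum of
\[
Q^p\sum_k|\beta_k|\big(d(b_k,b_k')\,d(c_k,c_k')\big)^{p/2}
\]
over all representations $q=\sum_k\beta_k\ell_{b_kb_k'}\ell_{c_kc_k'}$. This is a seminorm. By hypothesis, $\sum_i\alpha_id(a_i,a_i')^p\le P(\sum_i\alpha_i\ell_{a_ia_i'}^2)$ whenever $\alpha_i\ge0$. The Mazur--Orlicz form of the Hahn--Banach theorem gives a linear functional $\Lambda$ with $|\Lambda|\le P$ and $\Lambda(\ell_{aa'}^2)\ge d(a,a')^p$ for all $a,a'$. The kernel $K(a,a')=\Lambda(\ell_{aa'}^2)$ is admissible, because $\square K(b,b';c,c')=-2\Lambda(\ell_{bb'}\ell_{cc'})$.
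\end{proof}

Neither the logarithm nor the exponent in our inequalities can be improved.

\begin{prop}\label{sharp}
\emph{(i)} If $M$ has at least two points, the denominators $\lambda_j$ in \eqref{talp} cannot be replaced by $h(\lambda_j)$ with $h(t)/t\to\infty$, whatever the constant.

\emph{(ii)} If $q>p\ge1$, no inequality $\E\,W_p(f(\eps),f(\eps'))^q\le C\sum_j\|d_jf\|_q^q$ holds for all $n$ and all maps into $\PP_p(\R)$.
\end{prop}

\begin{proof}
(i) Let $f$ equal $b$ at one vertex and $a\ne b$ elsewhere. The left side of \eqref{talp} is at least $2^{-n}d(a,b)^p$. On the right, $\|d_jf\|_p^p=2^{1-n}d(a,b)^p$ and $\lambda_j=1+\frac{n-1}2\log2$ for each $j$. Let $n\to\infty$.

(ii) Let $f(\eps)=\frac1n\sum_j\delta_{4j+\eps_j}$. The monotone coupling is optimal on the line, so $W_p(f(\eps),f(\eps'))^p=\frac{2^p}n\#\{j:\eps_j\ne\eps_j'\}$. By Jensen's inequality the left side is at least $1$, while $\sum_j\|d_jf\|_q^q=2^qn^{1-q/p}\to0$.
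\end{proof}

Quadruple type $2$ is sufficient for KKL type but not necessary. James's nonreflexive space of type $2$ \cite{Jam} has KKL type by \cite{IS}. By Theorem~\ref{th5}, it has no quadruple type $p>1$.

Finally, we have not settled the question of \cite{CE} for all Alexandrov spaces of nonnegative curvature. Theorem~\ref{th3} covers the submetry images of Hilbert space, with a universal constant. Theorem~\ref{th4} covers the finite-dimensional spaces, which are doubling, with a constant that depends on the dimension. In general the kernel \eqref{kernel} is still defined and is comparable to $d^2$, but our estimate of its mixed differences uses the lift to Hilbert space. We do not know whether every nonnegatively curved space has quadruple type $2$, or even KKL type.

\appendix
\section*{Appendix}

Inequality \eqref{orl} follows from \eqref{key} by applying the next lemma to $u=d_jf$. For $p=2$ the lemma is a form of an estimate of Talagrand \cite[Proposition 2.3]{Tal}.

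\medskip
\noindent\textbf{Lemma A.} \emph{If $1\le p\le2$ and $u\ge0$, then $\int_0^1\|u^{p/2}\|_{1+\rho}^2\,d\rho\le63\,\|u\|_{\psi_p}^p$.}

\begin{proof}
By homogeneity, assume $\E\,\psi_p(u)\le1$, and put $g=u^{p/2}$. Since $\log(e+u)\le2\log(e+g)$, we have $\E[g^2/\log(e+g)]\le2$. Let $m(s)=\E\,g^{2-s}$ for $0<s\le1$.

For $t>1$ we have $\log(e+t)\le2+\log t$, and hence $t^{-s}\log(e+t)\le3/s$. Therefore $m(s)\le1+6/s\le7/s$, and
\[
\|g\|_{2-s}^2=m(s)\,m(s)^{s/(2-s)}\le m(s)\,(7/s)^s\le7\,m(s).
\]
For $t>1$, \eqref{elem} gives $\int_0^1t^{-s}\,ds\le2/(1+\log t)\le4/\log(e+t)$. So $\int_0^1m(s)\,ds\le1+4\cdot2=9$. The substitution $s=1-\rho$ finishes the proof.
\end{proof}

\end{document}
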